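\documentclass[12pt]{amsart}
\usepackage{amssymb,amsfonts,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Corep}{Corep}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\FPdim}{FPdim}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rank}{rank}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ot}{\otimes}
\newcommand{\C}{\mathcal C}
\newcommand{\A}{\mathcal A}
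\newcommand{\cO}{\mathcal O}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\one}{\mathbf 1}
\newcommand{\cy}[1]{\langle #1\rangle}

\begin{document}

\title[Idempotents in Grothendieck rings]
{Idempotents in Grothendieck rings of tensor categories}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Serre showed that the Grothendieck ring of the finite-dimensional
representations of a group has no idempotents other than $0$ and $1$,
and Gelaki asked whether this persists for tensor categories. We prove
that it does, in every characteristic and for noncentral idempotents as
well, in three cases: all finite tensor categories; the
finite-dimensional modules over an arbitrary Hopf algebra; all symmetric
tensor categories of moderate growth. The first two results come from a
formula for the ranks of idempotent matrices. The formula also yields a
common generalization of Serre's theorem for finite groups and Swan's
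theorem on projective modules over integral group rings.
\end{abstract}

\maketitle

\section{Introduction}

We begin with two theorems on rings attached to a group.

\begin{theorem}\label{classical}
Let $G$ be a group and $k$ a field.

1) {\rm (Serre \cite[Section 5.1]{se})} The only idempotents in the
Grothendieck ring of finite-dimensional representations of $G$ over $k$
are $0$ and $1$.

2) {\rm (Swan \cite{sw})} If $G$ is finite and $P$ is a finitely
generated projective $\Z G$-module, then $k\ot_\Z P$ is free over $kG$.
\end{theorem}

Both rings are Grothendieck rings of tensor categories, since $\Z G$ is
that of $G$-graded vector spaces. Gelaki \cite{g} introduced the
following terms and raised the question below.

\begin{definition}
A tensor category $\C$ is \emph{virtually indecomposable} over a
commutative ring $\Lambda$ if $0$ and $1$ are the only central
idempotents of $\Lambda\ot_\Z Gr(\C)$. It is \emph{strongly virtually
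indecomposable} over $\Lambda$ if they are the only idempotents. If no
ring is named, $\Lambda=\Z$ is meant.
\end{definition}

\begin{question}\cite[Question 1.4]{g}\label{q}
Must a tensor category be virtually indecomposable? Must it be strongly
so?
\end{question}

The known positive answers are of two kinds. Those of the first kind use
the inner product on a based ring. They exclude central idempotents when
tensor products of simple objects are semisimple
\cite[Corollary 2.4]{g}, and all idempotents for fusion categories and,
by a theorem of Kaplansky, for group rings (see \cite[Remark 3.2]{g}).
Those of the second kind reduce to a known case, typically a cyclic
group, by restricting to subgroups and factoring out Hopf ideals $I$ with
$\bigcap_n I^n=0$. In this way Gelaki treats Lie algebras, coconnected
Hopf algebras, and affine and formal (super)groups. Through Deligne's
theorem \cite{d2} he also covers symmetric tensor categories of moderate
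growth in characteristic zero. A general Hopf algebra offers neither an
inner product nor subgroups, and we know of no earlier answer even for
central idempotents and finite-dimensional complex Hopf algebras.

We show that the following categories are \emph{strongly} virtually
indecomposable, in every characteristic:
\begin{itemize}
\item Finite tensor categories.
\item Categories of finite-dimensional modules over arbitrary Hopf
algebras.
\item Categories of finite-dimensional comodules over residually
finite-dimensional Hopf algebras.
\item Symmetric tensor categories of moderate growth.
\end{itemize}
In the first three cases we treat idempotent matrices, that is,
projective modules over the Grothendieck ring, and we allow algebraic
integers as coefficients. One consequence is an extension of Swan's
theorem to all finite-dimensional Hopf algebras. We do not settle
Question \ref{q} for tensor categories outside these classes.

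The idea in the first three cases is as follows. To an object $X$ we
attach two operators on finite-dimensional spaces, a \emph{twist} and a
\emph{character}. The twist of $X^{\ot m}$ has an $m$-th root, a
rotation, which is defined over a finitely generated field independent of
$m$. An idempotent is an $m$-th power for every $m$, and this forces all
eigenvalues of its twist other than $1$ to cancel. On the other hand, the
twist and the character have the same trace. Hence the rank of the
character of an idempotent is an explicit dimension. In characteristic
$p$, traces only see ranks modulo $p$, so the comparison has to be made
in the Witt vectors.

Several ingredients have precedents. Expanding prime powers of an
idempotent into cyclic words is the method of Zalesskii \cite{z} and Bass
\cite{ba} for group rings. The rotations are those that underlie higher
Frobenius--Schur indicators \cite{ksz,ns} and Kaledin's trace functors
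\cite{k1}. Our character is a bicategorical trace in the sense of Ponto
\cite{p}, and its comparison with the twist is akin to the iterated trace
formulas of \cite{bn,cp}. The congruences of Section 3.3 are of the kind
familiar from noncommutative Witt vectors \cite{k2}. The linear
independence of characters in a finite tensor category is due, in another
form, to Shimizu \cite{sh}. We prove what we need of these facts
directly.

\section{The main results}

Unless stated otherwise, $k$ is an \textbf{algebraically closed field} of
characteristic $p\ge0$. Tensor categories are as in \cite{egno}: locally
finite, $k$-linear, abelian and rigid, with $\End(\one)=k$.

We fix a subring $\Lambda\subset\overline\Q\subset\mathbb C$ \textbf{in
which no prime number is invertible}, such as $\Z$ or the ring of all
algebraic integers. Put $Gr_\Lambda(\C):=\Lambda\ot_\Z Gr(\C)$. Additive
functions on $Gr(\C)$ are extended $\Lambda$-linearly. In Section 4.1 we
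fix a homomorphism $\Lambda\to k$, and a bar denotes the induced change
of coefficients.

Let $E\in M_n(Gr_\Lambda(\C))$ be an idempotent matrix, and put
$\Tr E:=\sum_iE_{ii}$. If $d:Gr(\C)\to\mathbb C$ is a ring homomorphism,
then $d(\Tr E)$ is the rank of the complex idempotent matrix $d(E)$, so
it is a nonnegative integer. If $d(\Tr E)>0$ for all $E\ne0$, then $\C$
is strongly virtually indecomposable over $\Lambda$, because for an
idempotent $e$ either $d(e)=0$ or $d(1-e)=0$.

\subsection{The finite case}
The next theorem is proved in Section 5.

\begin{theorem}\label{finite}
Let $\C$ be a finite tensor category over $k$. Every nonzero idempotent
matrix $E$ over $Gr_\Lambda(\C)$ satisfies $\FPdim(\Tr E)>0$. In
particular, $\C$ is strongly virtually indecomposable over $\Lambda$.
\end{theorem}

\begin{corollary}
If $\C$ is a finite tensor category with commutative Grothendieck ring,
for instance a braided one, then $\Spec(Gr_\Lambda(\C))$ is connected.
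\qed
\end{corollary}

Unlike the results on based rings, Theorem \ref{finite} does not follow
from the positivity of the fusion rules.

\begin{example}
Consider the commutative ring with $\Z$-basis $1,x,y$ and
$$x^2=1+y,\qquad xy=y^2=1+x.$$
It is $\Z[\varphi]\times\Z$, where $\varphi$ is the golden ratio,
$x=(\varphi,-1)$ and $y=(\varphi,0)$. This is a transitive unital
$\Z_+$-ring, and $1$ occurs in the square of each basis element. But
$y-x$ is an idempotent. So the ring is not the Grothendieck ring of any
finite tensor category.
\end{example}

\subsection{The Hopf algebra case}
For a Hopf algebra $H$, let $\Rep(H)$ and $\Corep(H)$ be the categories
of finite-dimensional left modules and right comodules. Sending a
comodule to its character defines an algebra homomorphism
$$\chi:k\ot_\Z Gr(\Corep(H))\to H,$$
which is injective \cite[Proposition 4.2]{g}. The following theorem and
its corollaries are proved in Section 6.

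\begin{theorem}\label{hopf}
Let $H$ be any Hopf algebra over $k$, let
$E\in M_n(Gr_\Lambda(\Corep(H)))$ be idempotent, and let
$r:=\dim(\Tr E)$. Then for every finite-dimensional $H$-module $N$, the
matrix $\chi(\overline E)\in M_n(H)$ acts on $N^n$ with rank $r\dim N$.
\end{theorem}

\begin{corollary}\label{rfd}
Suppose that the elements of $H$ which annihilate every
finite-dimensional module lie in the Jacobson radical of $H$. Then
$\dim(\Tr E)>0$ for every nonzero idempotent matrix $E$ over
$Gr_\Lambda(\Corep(H))$. In particular, $\Corep(H)$ is strongly virtually
indecomposable over $\Lambda$.
\end{corollary}

The hypothesis holds if $H$ is residually finite-dimensional. It also
holds if all simple $H$-modules are finite-dimensional, as for a finitely
generated algebra with a polynomial identity. For modules no hypothesis
is needed.

\begin{corollary}\label{rep}
Let $H$ be any Hopf algebra over any field. Then $\dim(\Tr E)>0$ for
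every nonzero idempotent matrix $E$ over $Gr_\Lambda(\Rep(H))$. In
particular, $\Rep(H)$ is strongly virtually indecomposable over
$\Lambda$.
\end{corollary}

For group algebras this recovers Theorem \ref{classical}(1), and for
enveloping algebras it recovers \cite[Theorem 2.10]{g}.

\begin{corollary}\label{swan}
Let $H$ be a finite-dimensional Hopf algebra over $k$, and let $P$ be a
finitely generated projective left module over
$\Gamma:=Gr_\Lambda(\Corep(H))$. Then $H\ot_\Gamma P$ is a free
$H$-module.
\end{corollary}

For $H=kG$ this is Swan's theorem. For $H=(kG)^*$ it says that the
character of an idempotent is constant on $G$, which is Serre's theorem
for finite groups.

\subsection{The symmetric case}
A tensor category has \emph{moderate growth} if, for each object $X$, the
length of $X^{\ot s}$ is bounded by an exponential function of $s$.
Section 7 contains the proof of the following.

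\begin{theorem}\label{symmetric}
Let $\C$ be a symmetric tensor category of moderate growth over $k$, in
any characteristic. Then $\Spec(Gr(\C))$ is connected.
\end{theorem}

For $p=0$ this is \cite[Corollary 2.16]{g}, whose proof uses Deligne's
fiber functor to supervector spaces. For $p>0$ such a functor need not
exist. A substitute was conjectured in \cite{beo}; see \cite{cf,oa} for
the finite case of that conjecture. Our proof uses no fiber functor.

\section{Twists and characters of bimodules}

In this section $A$ is a finite-dimensional $k$-algebra. All modules and
bimodules are finite-dimensional, and modules are left modules. The
symbol $\ot$ between spaces is taken over $k$, while juxtaposition
denotes $\ot_A$. Thus $Bf$ means $\id_B\ot_Af$. For a bimodule $Y$ put
$\cy{Y}:=Y/[A,Y]$. Exchanging the factors gives an isomorphism
$\cy{YY'}\cong\cy{Y'Y}$.

We fix a \textbf{projective bimodule} $N$.

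\subsection{Twists}
By a \emph{pair} we mean a bimodule $B$, projective as a left module,
together with a bimodule map $R:BN\to NB$, not necessarily invertible. We
often denote it just by $B$. The product of two pairs is
$$(B,R)(B',R'):=(BB',\,(RB')\circ(BR')),$$
and the unit is $(A,\id)$. An exact sequence of pairs is an exact
sequence of bimodules whose maps commute with the $R$'s.

Put $\Phi(B):=\cy{BN}$. This is an exact functor of $B$, since $N$ is a
projective bimodule. For a bimodule $C$ and a pair $B$, define the
\emph{rotation}
$$\rho_{C,B}:\ \cy{CBN}\xrightarrow{\,CR\,}\cy{CNB}\cong\cy{BCN}.$$
The \emph{twist} of $B$ is $\theta_B:=\rho_{A,B}\in\End_k(\Phi(B))$.
Directly from the definitions,
\begin{equation}\label{rot}
\rho_{C,BB'}=\rho_{B'C,B}\circ\rho_{CB,B'}.
\end{equation}
So $\theta_{B_1\cdots B_m}$ is the composite of $m$ rotations, each of
which moves one factor from the last place to the first. We note two
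special cases:
\begin{equation}\label{root}
\theta_{BB'}=\rho_{B',B}\circ\rho_{B,B'},\qquad
\theta_{B^m}=(\rho_{B^{m-1},B})^m.
\end{equation}
By the first, $\theta_{BB'}$ and $\theta_{B'B}$ have the same nonzero
eigenvalues. Eigenvalues are always counted with algebraic multiplicity.

\subsection{Characters}
For modules $M$ and $M'$, the natural map
$$\Hom_A(M,N)\ot_AM'\to\Hom_A(M,NM')$$
is bijective. Indeed, it suffices to check this for $N=A\ot A$, where
both sides are $\Hom_A(M,A)\ot M'$. Hence we may define
$$t_M:\Hom_A(M,NM)\to\cy N,\qquad \phi\ot x\mapsto[\phi(x)].$$
This map is natural in $N$. For $\beta:M'\to M$ and $\gamma:M\to NM'$ we
have
\begin{equation}\label{cyc}
t_M((N\beta)\circ\gamma)=t_{M'}(\gamma\circ\beta),
\end{equation}
since for $\gamma=\phi\ot x'$ both sides equal $[\phi(\beta(x'))]$.

Let $B$ be a pair. For $v\in N$ define $f_v\in\Hom_A(B,NB)$ by
$f_v(b):=R(b\ot v)$. If $\beta$ is right multiplication by $a\in A$ on
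$B$, then $f_{av}=f_v\circ\beta$ and $f_{va}=(N\beta)\circ f_v$. So by
\eqref{cyc} there is a well defined operator
$$\ch(B)\in\End_k(\cy N),\qquad \ch(B)[v]:=t_B(f_v),$$
the \emph{character} of $B$. Both $\ch(B)$ and $\rho_{C,B}$ depend
linearly on $R$.

\begin{lemma}\label{char}
1) For every module $M$ and every $f\in\Hom_A(M,NM)$,
$$\ch(B)\,t_M(f)=t_{BM}\big((RM)\circ(Bf)\big).$$

2) We have $\ch(A)=\id$ and $\ch(BB')=\ch(B)\ch(B')$, and $\ch$ is
additive on exact sequences of pairs.

3) If $L_1,\dots,L_s$ are pairwise nonisomorphic simple modules, then
$\sum_jt_{L_j}:\bigoplus_j\Hom_A(L_j,NL_j)\to\cy N$ is injective.
\end{lemma}

\begin{proof}
1) We may take $f=\phi\ot x$. Then $f=(N\beta)\circ\phi$, where
$\beta:A\to M$ sends $1$ to $x$. Therefore
$(RM)\circ(Bf)=(NB\beta)\circ R\circ(B\phi)$. By \eqref{cyc}, the right
side of the formula equals
$$t_B(R\circ B(\phi\circ\beta))=t_B(f_{\phi(x)})=\ch(B)[\phi(x)].$$

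2) The first claim is clear. The second is part 1) for $M=B'$ and the map
$b'\mapsto R'(b'\ot v)$. An exact sequence of pairs splits as a sequence
of left modules. With respect to a splitting, $f_v$ is block triangular,
and by \eqref{cyc} only the diagonal blocks contribute to $t_B(f_v)$.

3) By naturality in $N$ we may take $N=A\ot A$. Then $\cy N\cong A$, and
the map is the evaluation $\bigoplus_j\Hom_A(L_j,A)\ot L_j\to A$. It is
injective because $\End_A(L_j)=k$ and the $L_j$ are distinct simple
modules.
\end{proof}

\subsection{Brauer traces}
Let $(T_i)_{i\in I}$ be a finite family of things that can be multiplied.
For a word $w=(w_1,\dots,w_m)\in I^m$ we write
$T_w:=T_{w_1}\cdots T_{w_m}$. We write $u^j$ for the word $u$ repeated
$j$ times.

\begin{lemma}\label{necklace}
Let $f$ be a function from $I^m$ to an abelian group which is invariant
under cyclic rotation, and let $\mathfrak a$ be a subgroup. Suppose that
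$f(u^j)\in j\mathfrak a$ for all $j\mid m$ and all $u\in I^{m/j}$. Then
$\sum_wf(w)\in m\mathfrak a$.
\end{lemma}

\begin{proof}
A word whose stabilizer has order $j$ is of the form $u^j$, and its orbit
has $m/j$ elements.
\end{proof}

For the rest of this subsection let $p>0$. Let $W$ be the ring of Witt
vectors of $k$, and $\omega:k\to W$ the Teichm\"uller map. Let $\cO$ be
the valuation ring of an algebraic closure of the fraction field of $W$.
Its residue field is $k$. For an operator $T$ on a finite-dimensional
$k$-space put
$$\Br(T):=\sum_\lambda\omega(\lambda)\in W,$$
where $\lambda$ runs over the eigenvalues of $T$. This depends only on
the nonzero eigenvalues, so $\Br(ST)=\Br(TS)$.

\begin{lemma}\label{gauss}
Let $m$ be a power of $p$. A tilde denotes an arbitrary lift to $W$ of a
square matrix over $k$.

1) $\tr(\widetilde T^m)\equiv\Br(T^m)\pmod{pmW}$.

2) Let $T_i$, $i\in I$, be square matrices of the same size over $k$, and
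let $r_i\in M_n(\cO)$. Then
$$\tr\Big(\big(\textstyle\sum_ir_i\ot\widetilde T_i\big)^m\Big)\equiv
\displaystyle\sum_{w\in I^m}\tr(r_w)\Br(T_w)\pmod{pm\cO}.$$

3) $\Br\big((\sum_iT_i)^m\big)\equiv\sum_{w\in I^m}\Br(T_w)
\pmod{pm\cO}$.
\end{lemma}

\begin{proof}
1) After conjugating by an invertible matrix over $W$, we may write
$\widetilde T=S_0+S_1$, where $S_0$ is triangular with Teichm\"uller
diagonal entries and $S_1$ is divisible by $p$. Then
$\tr(S_0^m)=\Br(T^m)$. Put $f(w):=\tr(S_w)$ for $w\in\{0,1\}^m$, except
that $f(0^m):=0$. For $j\mid m$ we have $f(u^j)\in p^jW\subset pjW$. Now
use Lemma \ref{necklace}.

2) Put
$f(w):=\tr(r_w)\big(\tr(\widetilde T_{w_1}\cdots\widetilde T_{w_m})
-\Br(T_w)\big)$. Part 1) gives $f(u^j)\in pj\cO$, so Lemma
\ref{necklace} applies again.

3) Take $n=1$ and $r_i=1$ in part 2), and use part 1).
\end{proof}

\subsection{Comparison of the twist and the character}

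\begin{proposition}\label{compare}
Every pair $B$ satisfies $\tr(\theta_B)=\tr(\ch(B))$. If $p>0$ and $m$ is
a power of $p$, then moreover
$$\Br(\theta_{B^m})\equiv\Br(\ch(B^m))\pmod{pm\cO}.$$
\end{proposition}

\begin{proof}
Add a complement to $N$ so as to obtain a free bimodule, and extend $R$
by zero. This only adds zero blocks to $\theta_{B^m}$ and $\ch(B^m)$. So
we may assume that $N=A\ot U\ot A$ for a vector space $U$. Then
$BN=B\ot U\ot A$ and $NB=A\ot U\ot B$, and the bimodule maps $BN\to NB$
form the space $\Hom_A(B,A)\ot\End_k(U)\ot B$. Call a pair
\emph{elementary} if its $R$ is a pure tensor $\eta\ot g\ot y$, that is,
$$R(b\ot u\ot a)=\eta(b)\ot g(u)\ot ya.$$
The product of elementary pairs with data $(\eta,g,y)$ and
$(\eta',g',y')$ is elementary, with data
$$\big(b\ot b'\mapsto\eta(b\,\eta'(b')),\ \ gg',\ \ y\ot y'\big).$$

We claim that for an elementary pair, $\theta_B$ and $\ch(B)$ have the
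same nonzero eigenvalues. Identify $B\ot U$ with $\cy{BN}$ by
$b\ot u\mapsto[b\ot u\ot1]$, and $A\ot U$ with $\cy N$ in the same way.
Then
$$\theta_B(b\ot u)=y\,\eta(b)\ot g(u).$$
For $v=a\ot u\ot1$ we have $f_v=\phi\ot y$, where
$\phi(b)=\eta(ba)\ot g(u)\ot1$. Hence
$$\ch(B)(a\ot u)=\eta(ya)\ot g(u).$$
Let $\alpha:A\to B$ be the linear map $a\mapsto ya$. Then
$\theta_B=\alpha\eta\ot g$ and $\ch(B)=\eta\alpha\ot g$, which proves the
claim.

For a general pair write $R=\sum_{i\in I}R_i$ with $B_i:=(B,R_i)$
elementary. The equality of traces follows by linearity. For the
congruence put $\rho_i:=\rho_{B^{m-1},B_i}$. These operators all act on
the space $\cy{B^mN}$. By \eqref{rot} and \eqref{root} we have
$\rho_w=\theta_{B_w}$ for $w\in I^m$, and
$\theta_{B^m}=(\sum_i\rho_i)^m$. Also $\ch(B^m)=(\sum_i\ch(B_i))^m$. Each
$B_w$ is elementary, so two applications of Lemma \ref{gauss}(3) give
$$\Br(\theta_{B^m})\equiv\sum_w\Br(\theta_{B_w})=\sum_w\Br(\ch(B_w))
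\equiv\Br(\ch(B^m)).\qedhere$$
\end{proof}

\section{The rank formula}

\subsection{Coefficients}
Let $\ell$ be a prime. As $\ell$ is not invertible in $\Lambda$, there is
a valuation ring of $\overline\Q$ that contains $\Lambda$ and in which
$\ell$ is not invertible. Its valuation extends the $\ell$-adic one, so
\begin{equation}\label{krull}
\textstyle\bigcap_{a\ge0}\ell^a\Lambda=0.
\end{equation}
If $p>0$, taking $\ell=p$ shows that $\Lambda$ embeds in $\cO$. We fix an
embedding, and let $\Lambda\to k$ be its composite with reduction. If
$p=0$, we fix any embedding $\Lambda\subset k$. The next observation is
taken from \cite[Section 4.2]{g}.

\begin{lemma}\label{nonzero}
If $E$ is a nonzero idempotent matrix over $Gr_\Lambda(\C)$, then
$\overline E\ne0$.
\end{lemma}

\begin{proof}
This is clear for $p=0$. If $p>0$ and $\overline E=0$, then the finitely
many coefficients of $E$ lie in $\varpi\cO$ for some nonunit
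$\varpi\in\cO$. Since $E=E^m$, they lie in $\varpi^m\cO$ for all $m$, and
so vanish.
\end{proof}

\subsection{Eigenvalues of powers}

\begin{lemma}\label{kummer}
Let $K$ be a field finitely generated over its prime field, and let
$\lambda\in K^\times$, $\lambda\ne1$. There are a prime $\ell$ and an
integer $c>0$ with the following property. If $j$ is a power of $\ell$,
$T$ is a square matrix over $K$, and $d$ is the multiplicity of $\lambda$
as an eigenvalue of $T^j$, then $j\mid cd$.
\end{lemma}

\begin{proof}
Restricting $T$ to the generalized $\lambda$-eigenspace of $T^j$, we may
assume that $T$ has size $d$ and that $\lambda$ is the only eigenvalue of
$T^j$.

Suppose that $\lambda$ is not a root of unity. The quotient of $K^\times$
by its torsion subgroup is free abelian; this is a standard consequence
of Dirichlet's unit theorem and the theory of divisors. So there is a
homomorphism $\nu:K^\times\to\Z$ with $c:=\nu(\lambda)>0$. Applying $\nu$
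to $\lambda^d=(\det T)^j$ gives $j\mid cd$. Here any prime $\ell$ will
do.

Suppose that $\lambda$ is a root of unity, and let $\ell$ be a prime
dividing its order. Then $\ell\ne\operatorname{char}K$. Since $K$ is
finitely generated, the $\ell$-adic cyclotomic character of $K$ has open
image. This image therefore contains $1+c\Z_\ell$ for some power $c>1$ of
$\ell$. Consequently $j$ divides $c\,[K(\zeta_j):K]$, where $\zeta_j$ is
a primitive $j$-th root of unity. Each eigenvalue $\zeta$ of $T$
satisfies $\zeta^j=\lambda$, so its order is divisible by $j$, and
$K(\zeta)\supset K(\zeta_j)$. Thus $[K(\zeta_j):K]$ divides the degree of
every irreducible factor of the characteristic polynomial of $T$. Hence
it divides $d$.
\end{proof}

\subsection{The formula}
Let $\C$ be a tensor category. Only its abelian and monoidal structures
are used in this subsection.

\begin{definition}
A \emph{test datum} for $\C$ consists of:
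\begin{itemize}
\item an algebra $A$ and a projective bimodule $N$ as in Section 3;
\item an exact monoidal functor $X\mapsto B_X$ from $\C$ to
$A$-bimodules, with each $B_X$ projective as a left module;
\item isomorphisms $R_X:B_XN\to NB_X$, natural in $X$, for which the
structure isomorphisms $B_XB_Y\cong B_{X\ot Y}$ and $A\cong B_\one$ are
isomorphisms of pairs.
\end{itemize}
\end{definition}

Given a test datum, Lemma \ref{char}(2) yields an algebra homomorphism
$$\ch:k\ot_\Z Gr(\C)\to\End_k(\cy N).$$
Put $\delta(X):=\dim\Phi(B_X)$. For $\lambda\in k$, let $\mu_\lambda(X)$
be the multiplicity of $\lambda$ as an eigenvalue of $\theta_{B_X}$.
These are additive functions on $Gr(\C)$, because $\Phi$ is exact and the
twist is natural. We have $\delta=\sum_\lambda\mu_\lambda$, and $\mu_0=0$
because $R_X$ is invertible.

\begin{theorem}\label{rank}
For every test datum and every idempotent $E\in M_n(Gr_\Lambda(\C))$, the
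operator $\ch(\overline E)$ on $\cy N^n$ has rank $\delta(\Tr E)$.
\end{theorem}

\begin{proof}
Write $E=\sum_{i\in I}r_i[X_i]$, with $I$ finite and
$r_i\in M_n(\Lambda)$. Let $B_i$ be the pair attached to $X_i$. Since
$E=E^m$, for every $m\ge1$ we have
\begin{equation}\label{expand}
\Tr E=\sum_{w\in I^m}\tr(r_w)\,[X_w].
\end{equation}

\emph{Step 1: $\mu_\lambda(\Tr E)=0$ for all $\lambda\ne1$.} We may
assume that $\lambda\ne0$. Choose a finitely generated subfield
$K\subset k$ that contains $\lambda$ and over which $A$, $N$ and the
pairs $B_i$ are defined. Tensor products over $A$ and the functor
$\cy{-}$ commute with extension of scalars. Hence all the spaces
$\Phi(B_w)$, and all the rotations between them, are defined over this
one field $K$.

Take $\ell$ and $c$ from Lemma \ref{kummer}, and let $m$ be a power of
$\ell$. The function $f(w):=\tr(r_w)\mu_\lambda(X_w)$ on $I^m$ is
invariant under rotation, by the first formula in \eqref{root}. By the
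second, the twist of $B_{u^j}=(B_u)^j$ is the $j$-th power of an operator
defined over $K$. So $f(u^j)\in jc^{-1}\Lambda$. Lemma \ref{necklace} and
\eqref{expand} now give $c\,\mu_\lambda(\Tr E)\in m\Lambda$. This holds
for every power $m$ of $\ell$, so the claim follows from \eqref{krull}.

In particular, $\mu_1(\Tr E)=\delta(\Tr E)$.

\emph{Step 2: the case $p=0$.} The rank of an idempotent operator is its
trace. By Proposition \ref{compare} and Step 1,
$$\tr\ch(\overline E)=\sum_i\tr(r_i)\tr(\theta_{B_i})
=\sum_\lambda\lambda\,\mu_\lambda(\Tr E)=\delta(\Tr E).$$

\emph{Step 3: the case $p>0$.} Let $m$ be a power of $p$. By Step 1 and
\eqref{expand}, we have in $\cO$
$$\delta(\Tr E)=\sum_\lambda\omega(\lambda)\mu_\lambda(\Tr E)
=\sum_{w\in I^m}\tr(r_w)\Br(\theta_{B_w}).$$
The function $f(w):=\tr(r_w)\big(\Br(\theta_{B_w})-\Br(\ch(B_w))\big)$ is
invariant under rotation. Proposition \ref{compare}, applied to the pair
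$B_u$, gives $f(u^j)\in pj\cO$. Choose matrices $\widetilde T_i$ over $W$
lifting the $\ch(B_i)$, and put $S:=\sum_ir_i\ot\widetilde T_i$. Lemmas
\ref{necklace} and \ref{gauss}(2) give
$$\delta(\Tr E)\equiv\sum_{w\in I^m}\tr(r_w)\Br(\ch(B_w))\equiv\tr(S^m)
\pmod{pm\cO}.$$
The matrix $S$ reduces to the idempotent $\ch(\overline E)$. So its
eigenvalues lie in $\cO$ and reduce to $0$ or $1$, and exactly
$\rank\ch(\overline E)$ of them reduce to $1$. As $m$ runs through the
powers of $p$, their $m$-th powers converge $p$-adically to $0$ or $1$,
respectively. Thus $\tr(S^m)$ converges to $\rank\ch(\overline E)$, and
the theorem follows.
\end{proof}

\section{The proof of Theorem \ref{finite}}

Identify $\C$ with the category of finite-dimensional modules over a
finite-dimensional algebra $A$. Let $L_1,\dots,L_s$ be the simple objects
and $P_1,\dots,P_s$ their projective covers. We use the following facts
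from \cite[Sections 4.2 and 6.1]{egno}. The tensor product is biexact.
The tensor product of a projective object with any object is projective,
and so is the dual of a projective object. Finally, the element
$$\mathsf r:=\sum_i\FPdim(L_i)[P_i]\in\mathbb R\ot_\Z Gr(\C)$$
satisfies $y\,\mathsf r=\FPdim(y)\,\mathsf r$ for all $y$, and
$\FPdim(\mathsf r)=\FPdim(\C)>0$.

\subsection{The test datum of a projective object}
Right exact linear endofunctors of $\C$ correspond to $A$-bimodules, and
composition corresponds to $\ot_A$. Let $B_X$ be the bimodule of the
functor $M\mapsto X\ot M$. As a left module it is the tensor product of
$X$ with the projective object $A$, so it is projective. The functor
$X\mapsto B_X$ is exact and monoidal.

Let $P$ be a projective object, and let $N$ be the bimodule of
$M\mapsto M\ot P$. Then $N$ is a projective bimodule. To see this, note
that $N$ is projective as a right module, since the functor is exact.
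Hence, if $F_\bullet\to N$ is a projective bimodule resolution, then
$F_\bullet M\to NM$ is a projective resolution for every $M$. By
adjunction,
$$\operatorname{Ext}^1_{A\ot_kA^{op}}(N,\Hom_k(M,M'))
\cong\operatorname{Ext}^1_A(M\ot P,M')=0.$$
Every simple bimodule has the form $\Hom_k(L_i,L_j)$, so $N$ is
projective. The same argument shows that $B_XN$ is a projective bimodule.

The associativity isomorphisms $X\ot(M\ot P)\to(X\ot M)\ot P$ define
isomorphisms $R_X:B_XN\to NB_X$. By the coherence axioms we obtain a test
datum. Denote its functions $\ch$ and $\delta$ by $\ch_P$ and $\delta_P$.

\begin{lemma}\label{delta}
For $x\in Gr(\C)$, the number $\delta_P(x)$ is the trace of the operator
$y\mapsto xy[P]$ on $Gr(\C)$. Consequently
$$\sum_i\FPdim(L_i)\,\delta_{P_i}(x)=\FPdim(\C)\FPdim(x).$$
\end{lemma}

\begin{proof}
Every projective bimodule $Y$ satisfies $\dim\cy Y=\sum_j[YL_j:L_j]$.
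Indeed, we may take $Y=Ae\ot_ke'A$ with $e,e'$ primitive idempotents, and
then both sides equal $\dim e'Ae$. For $Y=B_XN$ we get
$$\delta_P(X)=\sum_j[X\ot L_j\ot P:L_j],$$
which is the first claim. The left side of the second claim is therefore
the trace of $y\mapsto xy\,\mathsf r=\FPdim(x)\FPdim(y)\,\mathsf r$. This
trace is $\FPdim(x)\FPdim(\mathsf r)$.
\end{proof}

\begin{lemma}\label{inj}
For some $i$, the homomorphism $\ch_{P_i}$ is injective.
\end{lemma}

\begin{proof}
The dual of the projective cover of $\one$ is an indecomposable
projective object $P$ with a monomorphism $\iota:\one\to P$. View $\iota$
as an element of $\Hom_A(\one,N\one)$. By Lemma \ref{char}(1),
$$\ch_P(L_j)\,t_\one(\iota)=t_{L_j}(\id_{L_j}\ot\iota).$$
The maps $\id_{L_j}\ot\iota:L_j\to L_j\ot P$ are monomorphisms, hence
nonzero. By Lemma \ref{char}(3), the vectors on the right are linearly
independent. So the operators $\ch_P(L_j)$ are linearly independent.
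\end{proof}

\subsection{The end of the proof}
Theorem \ref{rank} and Lemma \ref{delta} give
$$\FPdim(\C)\FPdim(\Tr E)=\sum_i\FPdim(L_i)\,\rank\ch_{P_i}(\overline E).$$
If $E\ne0$, then $\overline E\ne0$ by Lemma \ref{nonzero}, so one of the
ranks on the right is positive by Lemma \ref{inj}. Hence
$\FPdim(\Tr E)>0$. \qed

\begin{remark}
Some condition on $\Lambda$ is necessary: the group ring of $\Z/\ell$
acquires a nontrivial idempotent when $\ell$ is inverted. For a given
finite $\C$, however, the proof only needs finitely many primes to be
noninvertible. For the test data of $P_1,\dots,P_s$, only finitely many
of the functions $\mu_\lambda$ are nonzero. Each of them uses one prime
in Lemma \ref{kummer}, and the only other prime used is $p$.
\end{remark}

\section{The proof of Theorem \ref{hopf}}

\subsection{The test datum of a module}
Take $A=k$, and let $B_X$ be the vector space underlying a comodule $X$.
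For a finite-dimensional $H$-module $N$ define
$$R_X:X\ot N\to N\ot X,\qquad x\ot v\mapsto x_{(1)}v\ot x_{(0)}.$$
This map is natural in $X$, and its inverse is
$v\ot x\mapsto x_{(0)}\ot S(x_{(1)})v$, where $S$ is the antipode. The
coaction on $X\ot Y$ is
$x\ot y\mapsto x_{(0)}\ot y_{(0)}\ot x_{(1)}y_{(1)}$, so $R_{X\ot Y}$ is
the product of $R_X$ and $R_Y$ in the sense of Section 3.1. Thus we have
a test datum, with $\cy N=N$ and $\delta(X)=\dim X\dim N$.

Choose a basis $(x_j)$ of $X$, with coaction
$x_j\mapsto\sum_ix_i\ot h_{ij}$. Then $\ch(X)v=\sum_ih_{ii}v=\chi(X)v$.
So Theorem \ref{hopf} is a special case of Theorem \ref{rank}. \qed

\subsection{The proof of Corollary \ref{rfd}}
Suppose that $\dim(\Tr E)=0$. By Theorem \ref{hopf}, the entries of
$\chi(\overline E)$ annihilate all finite-dimensional modules. So
$\chi(\overline E)$ is an idempotent in the Jacobson radical of $M_n(H)$,
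and it vanishes. Since $\chi$ is injective, $\overline E=0$. Then $E=0$
by Lemma \ref{nonzero}. \qed

\subsection{The proof of Corollary \ref{rep}}
Extension of scalars to the algebraic closure is injective on
Grothendieck rings \cite[Lemma 2.1]{g} and preserves dimensions. So we
may work over $k$. We have $\Rep(H)=\Corep(H^\circ)$, where
$H^\circ\subset H^*$ is the finite dual Hopf algebra. As a coalgebra, $H$
is the union of its finite-dimensional subcoalgebras $C$. Hence the
algebra homomorphisms $H^\circ\to C^*$ are jointly injective, and
$H^\circ$ is residually finite-dimensional. Now apply Corollary
\ref{rfd} to $H^\circ$. \qed

\subsection{The proof of Corollary \ref{swan}}
Write $P=\Gamma^nE$ with $E$ idempotent, and put $r:=\dim(\Tr E)$. Then
$Q:=H\ot_\Gamma P=H^n\chi(\overline E)$ is projective. For every simple
module $N$, Theorem \ref{hopf} gives
$$\dim\Hom_H(Q,N)=\dim\chi(\overline E)N^n=r\dim N=\dim\Hom_H(H^r,N).$$
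These dimensions determine a projective module over a finite-dimensional
algebra, so $Q\cong H^r$. \qed

\section{The proof of Theorem \ref{symmetric}}

Here we have no finite-dimensional test datum to start from. We use
Deligne's fundamental group instead, and moderate growth takes the place
of finite dimension.

\subsection{Characters on the fundamental group}
Let $\A:=\int^{X}X^*\ot X$ be the coordinate algebra of the fundamental
group of $\C$ \cite[Section 8]{d1}. It is a commutative algebra in the
ind-completion of $\C$. The canonical maps $X^*\ot X\to\A$ correspond to
$\A$-linear automorphisms $g_X$ of $X\ot\A$, which are natural in $X$ and
satisfy $g_{X\ot Y}=g_X\ot_\A g_Y$.

Traces of $\A$-linear endomorphisms of $X\ot\A$ lie in the commutative
$k$-algebra $\Hom(\one,\A)$. They are multiplicative on tensor products,
and additive along filtrations of $X$ that the endomorphism preserves. So
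for each $j\in\Z$ we have a ring homomorphism
$$\chi_j:Gr(\C)\to\Hom(\one,\A),\qquad \chi_j(X):=\tr(g_X^j).$$
The map $\chi_0$ is the categorical dimension, with values in $k$.

\begin{lemma}\label{indep}
The elements $\chi_1(L)$, for $L$ running over the isomorphism classes of
simple objects, are linearly independent over $k$.
\end{lemma}

\begin{proof}
Identify $\C$, as an abelian category, with the finite-dimensional
comodules over a coalgebra $C$. The coend of $X^*\boxtimes X$ is then the
regular bicomodule $C$, and the objects $L^*\boxtimes L$ map
isomorphically onto its distinct simple subcoalgebras. The functor
$\C\boxtimes\C\to\C$ induced by $\ot$ is exact
\cite[Proposition 1.11.2]{egno}, and its extension to ind-objects takes
this coend to $\A$. Hence $\bigoplus_LL^*\ot L\to\A$ is a monomorphism.
Finally, $\chi_1(L)$ is the composite of $L^*\ot L\to\A$ with the nonzero
coevaluation $\one\to L^*\ot L$.
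\end{proof}

\subsection{Adams operations}

\begin{lemma}\label{adams}
If $e\in Gr(\C)$ is idempotent, then $\chi_j(e)=\chi_1(e)$ for all
$j\ge1$.
\end{lemma}

\begin{proof}
It suffices to prove that $\chi_{j\ell}(e)=\chi_j(e)$ for each prime
$\ell$. Let $\sigma$ be the cyclic permutation of the factors of
$X^{\ot\ell}$. The usual formula for the trace of a power reads
\begin{equation}\label{power}
\chi_{j\ell}(X)=\tr\big(\sigma\circ g^j_{X^{\ot\ell}}\big).
\end{equation}

If $\ell=p$, then $\sigma-1$ is nilpotent. The kernels of its powers form
a filtration of $X^{\ot p}$, which $g$ preserves by naturality, and
$\sigma$ is the identity on the successive quotients. So
$\chi_{jp}(X)=\chi_j(X)^p$. Both sides are additive in $X$, whence
$\chi_{jp}(e)=\chi_j(e)^p=\chi_j(e)$.

Let $\ell\ne p$, and decompose $X^{\ot\ell}=\bigoplus_\zeta X_\zeta$ into
eigenobjects of $\sigma$. Identify the groups of $\ell$-th roots of unity
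in $k$ and in $\mathbb C$, and put
$\psi(X):=\sum_\zeta\zeta\,[X_\zeta]$. The nontrivial powers of $\sigma$
are conjugate in $S_\ell$, so the $X_\zeta$ with $\zeta\ne1$ are
isomorphic to a single object $X'$. Therefore
$$\psi(X)=[X_1]-[X']=[X]^\ell-\ell\,[X']\in Gr(\C).$$
The definition shows that $\psi$ is multiplicative. It is also additive
on exact sequences. Indeed, a subobject of $X$ induces a
$\sigma$-invariant filtration of $X^{\ot\ell}$, and $\sigma$ permutes the
mixed terms of the associated graded object freely, so they contribute
zero.

Thus $\psi$ is a ring endomorphism of the commutative ring $Gr(\C)$, and
$\psi(x)\equiv x^\ell\pmod\ell$ for all $x$. The difference
$x:=\psi(e)-e$ of two commuting idempotents satisfies $x^3=x$. Since $x$
is divisible by $\ell$, it is divisible by every power of $\ell$, and so
$x=0$. By \eqref{power} we have $\chi_{j\ell}=\chi_j\circ\psi$, which
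finishes the proof.
\end{proof}

\subsection{The end of the proof}
Let $e\in Gr(\C)$ be idempotent. After exchanging $e$ and $1-e$ if
necessary, we have $\chi_0(e)=0$. We show that the idempotent
$f:=\chi_1(e)$ vanishes.

Write $e=[V]-[V']$, and put $X:=V\oplus V'$, $g:=g_X$ and
$\epsilon:=\id_V\oplus(-\id_{V'})$. Then $\tr(\epsilon g^j)=\chi_j(e)$
for all $j\in\Z$. Let $Y:=X\ot X^*$. For $a\ge1$, the endomorphism
$\epsilon(g-1)g^a$ of $X\ot\A$ defines an $\A$-linear map
$v_a:\A\to Y\ot\A$. For $b\ge1$, the trace pairing with $g^{-b}$ defines
an $\A$-linear map $w_b:Y\ot\A\to\A$. We have
$$w_bv_a=\tr\big(\epsilon(g-1)g^{a-b}\big)
=\chi_{a-b+1}(e)-\chi_{a-b}(e).$$
By Lemma \ref{adams}, this equals $0$ if $b<a$, and it equals $f$ if
$b=a$.

We now use moderate growth in the way Deligne does in \cite{d2}. The
dimension of $\End(Y^{\ot s})$ is at most the square of the length of
$Y^{\ot s}$, so it is less than $s!$ for large $s$. For such an $s$, a
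nonzero element $\sum_\tau c_\tau\tau\in kS_s$ acts on $Y^{\ot s}$ by
zero. Multiplying it by a scalar and a permutation, we may assume that
$c_{\id}=1$. Composing with $v_1\ot\cdots\ot v_s$ and
$w_1\ot\cdots\ot w_s$, where the tensor products are over $\A$, we get
$$0=\sum_{\tau\in S_s}c_\tau\prod_{a=1}^sw_{\tau(a)}v_a=f^s,$$
because every $\tau\ne\id$ has $\tau(a)<a$ for some $a$. Hence $f=0$.

By Lemma \ref{indep}, the image of $e$ in $k\ot_\Z Gr(\C)$ is zero. So
$e=0$ by Lemma \ref{nonzero}. The commutative ring $Gr(\C)$ thus has no
nontrivial idempotents, and its spectrum is connected. \qed

\end{document}
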